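# The sharp Khinchin inequality on every sphere, and optimal stability of cube slicing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inequalities of Szarek and Ball are two cases of the sharp $L_p$–$L_2$ comparison for sums of independent vectors uniform on $S^{d-1}$. We settle all remaining cases of this comparison: for every $d$ and every $-(d-1)<p<2$, the extremal sum either has two equal coefficients or is Gaussian in the limit. In particular, we establish the phase transition in all dimensions $d\ge5$. We also prove that the best constant in the stability form of Ball's cube slicing inequality is $1-\sqrt{3/\pi}$.

## 1. Introduction

Let $\xi,\xi_1,\xi_2,\dots$ be independent and uniform on $S^{d-1}\subset\mathbb R^d$, and let $Z$ be a centred Gaussian vector with covariance $I/d$. Throughout, $n\ge2$ and
$$
a_1\ge\dots\ge a_n\ge0,\qquad \sum_i a_i^2=1,\qquad X=\sum_i a_i\xi_i,\qquad a^*=\Big(\tfrac1{\sqrt2},\tfrac1{\sqrt2},0,\dots,0\Big).
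$$
The ordering and the signs of the coefficients are no restriction. Write $\|X\|_p=(\mathbb E|X|^p)^{1/p}$, with the usual limit at $p=0$. For $-(d-1)<p<2$, let $c_d(p)$ be the infimum of $\|X\|_p$ over all $n$ and $a$.

Szarek's inequality [Sz] says that $c_1(1)=1/\sqrt2$, and Ball's [Ba] says that $c_3(-1)=1/\sqrt2$. Tang and Tkocz [TT] recently gave a unified elementary proof of these two statements. Both are instances of the expected formula
$$
c_d(p)=\min\Big\{\Big\|\frac{\xi_1+\xi_2}{\sqrt2}\Big\|_p,\ \|Z\|_p\Big\}. \tag{1}
$$

### 1.1. Previous results

Formula (1) was known in the following ranges.

| Dimension | Range | Source |
|---|---|---|
| $d=1$ | $0<p<2$ | Szarek [Sz], Haagerup [Ha] |
| $d=2$ | $0\le p<2$ | König–Kwapień [KKw], Baernstein–Culverhouse [BC], König [Kö] |
| $d=2$ | $-1<p<0$ | Rapaport–Tkocz–Wu [RTW] |
| $d=3$ | $-1\le p<2$ | Ball [Ba], Latała–Oleszkiewicz [LO], Chasapis–Gurushankar–Tkocz [CGT], Chasapis–König–Tkocz [CKT] |
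| $d\ge4$ | $0\le p<2$ | [KKw], [BC] |
| $d\ge4$ | $p=-(d-2)$ | Oleszkiewicz–Pełczyński [OP], Brzezinski [Br] |
| $d=4$ | $-3<p<0$ | Chasapis–Singh–Tkocz [CST] |
| $d\ge5$ | $-(d-4)\le p<0$ | [CST] |

The remaining cases are listed as open in [CST, Table 1]. Tang and Tkocz [TT, §5.4] announce the range $d\ge5$, $-(d-2)\le p\le-2$ for a companion paper. Even granting that announcement, the following cases remained open:

* $-(d-1)<p<-(d-2)$, for $d=3$ and for every $d\ge5$;
* $-2<p<-1$, for $d=5$.

In the first range $|x|^p$ is not superharmonic, and superharmonicity is what drives the bridge inequality of [TT]. For $d\ge5$, this range contains the exponent at which the two terms in (1) cross. For $d=5$ that exponent is $-3.16\ldots$.

Our second subject is stability. Put $V(a)=\operatorname{vol}_{n-1}([-\frac12,\frac12]^n\cap a^\perp)$. Chasapis, Nayar and Tkocz [CNT] proved that $V(a)\le\sqrt2-\kappa|a-a^*|$ for a universal $\kappa>0$; see also Melbourne and Roberto [MR]. The best explicit value we know of is $\kappa=6\cdot10^{-5}$, due to Eskenazis, Nayar and Tkocz [ENT]. Better numerical constants are announced, without values, in [TT]. The best constant in the analogous form of Szarek's inequality was recently found by Xie [Xi].

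### 1.2. New results

We write $q=-p$. For $0<q<d-1$, set (see [CST] for the evaluations)
$$
C_2(q)=\mathbb E\Big|\frac{\xi_1+\xi_2}{\sqrt2}\Big|^{-q}
=\frac{2^{q/2}\,\Gamma(\frac d2)\,\Gamma(d-1-q)}{\Gamma(\frac{d-q}2)\,\Gamma(d-1-\frac q2)},
\qquad
C_\infty(q)=\mathbb E|Z|^{-q}=\Big(\frac d2\Big)^{q/2}\frac{\Gamma(\frac{d-q}2)}{\Gamma(\frac d2)}.
$$

**Theorem 1.** *Let $d\ge3$ and $0<q<d-1$. For all $n$ and $a$,*
$$
\mathbb E|X|^{-q}\le\max\{C_2(q),C_\infty(q)\}, \tag{2}
$$
*and the constant is optimal. For $q\ge d-2$, equality holds if and only if $a=a^*$ and $C_2(q)\ge C_\infty(q)$. If $a_1^2\le\frac12$, then for all $0<q<d-1$ we have the stronger bound*
$$
\mathbb E|X|^{-q}\le C_\infty(q)+2^{3/2}\big(C_2(q)-C_\infty(q)\big)\sum_i a_i^5. \tag{3}
$$

Together with the results in the table, this completes the problem.

**Corollary 2.** *Formula (1) holds for every $d\ge1$ and every $-(d-1)<p<2$.*

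The second theorem strengthens Ball's inequality itself.

**Theorem 3.** *For all $n$ and $a$,*
$$
V(a)\le\sqrt2-\Big(1-\sqrt{\tfrac3\pi}\Big)\,|a-a^*|.
$$
*The constant $1-\sqrt{3/\pi}=0.02279\ldots$ is the largest one valid for all $n$.*

Section 2 turns the bridge of [TT] into a differential inequality, which handles all $q\le d-2$ when $d\ge4$. Section 3 proves a monotonicity theorem for Bessel integrals, uniformly in $d$ and $q$. This is the main new tool, and it handles $q>d-2$ on both sides of the phase transition. Sections 4 and 5 prove the two theorems.

From now on $d\ge3$ and $m=d/2$. Note that $X\ne0$ almost surely.

## 2. The range $q\le d-2$

Let $\rho$ have density $d\,r^{d-1}$ on $[0,1]$ and be independent of everything else. Thus $\rho\xi$ is uniform in the unit ball. The next lemma is a general form of the replacement argument in [TT, §5.1], which builds on an identity of Barański, Murawski, Nayar and Oleszkiewicz [BMNO]. It is a multivariate version of the zero-bias coupling from Stein's method.

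**Lemma 4.** *Let $Y=\sum_i b_i\xi_i$ and $\sigma^2=\sum_i b_i^2>0$. If $f\ge0$ is subharmonic on $\mathbb R^d$, then*
$$
\mathbb E\big[|Y|^2f(\rho Y)\big]\le\sigma^2\,\mathbb Ef(Y).
$$
*If $f\ge0$ is superharmonic, the reverse inequality holds.*

*Proof.* First let $f$ be any $C^1$ function, and put $\Phi(x)=x\,\mathbb Ef(\rho x)$. Then
$$
\operatorname{div}\Phi(x)=d\int_0^1\frac{\partial}{\partial r}\big(r^df(rx)\big)\,dr=d\cdot f(x).
$$
The divergence theorem gives $\mathbb E\langle b\xi,\Phi(y+b\xi)\rangle=b^2\,\mathbb Ef(y+b\rho\xi)$. Apply this conditionally on $Y_i=Y-b_i\xi_i$ and sum over $i$:
$$
\mathbb E\big[|Y|^2f(\rho Y)\big]=\mathbb E\langle Y,\Phi(Y)\rangle=\sum_i b_i^2\,\mathbb Ef(Y_i+b_i\rho\xi_i).
$$
The two outer expressions integrate $f$ against finite, compactly supported measures. These measures therefore coincide, so the two expressions agree for every Borel $f\ge0$. Finally, $\rho\le1$, and spherical means are nondecreasing in the radius for subharmonic $f$ and nonincreasing for superharmonic $f$. ∎

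**Proposition 5.** *If $d\ge4$ and $0<q\le d-2$, then $\mathbb E|X|^{-q}\le C_\infty(q)$.*

*Proof.* For $t>0$ let $f_t(x)=(1-t/|x|^2)_+^{m-1}$. Since $d\ge4$, the function $-|x|^{-2}$ is subharmonic, and $f_t$ is a convex nondecreasing function of it. Hence $f_t$ is subharmonic. As $\rho^2$ has density $mv^{m-1}$,
$$
\mathbb Ef_t(\rho x)=\int_0^1m\big(v-t/|x|^2\big)_+^{m-1}dv=(1-t/|x|^2)_+^m.
$$
Define
$$
H_X(t)=\mathbb E\big[|X|^2(1-t/|X|^2)_+^m\big].
$$
Then $H_X(0)=1$, and Lemma 4 gives $H_X'(t)=-m\,\mathbb Ef_t(X)\le-mH_X(t)$. Thus $H_X(t)\le e^{-mt}$. For the Gaussian vector,
$$
H_Z(t)=\frac{m^m}{\Gamma(m)}\int_t^\infty(v-t)^me^{-mv}\,dv=e^{-mt}.
$$

Let $0<q<2$. The function $h(v)=(1-v)_+^m-1+mv$ is nonnegative, and $\gamma=\int_0^\infty h(v)v^{-2-q/2}dv$ is positive and finite. Since $H_X(t)-1+mt=\mathbb E[|X|^2h(t/|X|^2)]$, Tonelli's theorem gives
$$
\gamma\,\mathbb E|X|^{-q}=\int_0^\infty\big(H_X(t)-1+mt\big)\,t^{-2-q/2}\,dt.
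$$
The same formula holds for $Z$. So $H_X\le H_Z$ proves the claim for $0<q<2$.

For $2\le q\le d-2$, apply Lemma 4 to the superharmonic function $|x|^{-q}$. This gives the $d$-dimensional bridge inequality
$$
\mathbb E|X|^{-q}\le\frac d{d-q}\,\mathbb E|X|^{-(q-2)}.
$$
Also $C_\infty(q)=\frac d{d-q}C_\infty(q-2)$, where $C_\infty(0)=1$. Iterating reduces the claim to an exponent in $[0,2)$. ∎

## 3. A monotonicity theorem for Bessel integrals

The characteristic functions of $\xi$ and $Z$, at a point of norm $t$, are
$$
j(t)=\Gamma(m)(2/t)^{m-1}J_{m-1}(t),\qquad g(t)=e^{-t^2/(2d)}.
$$
In particular $|j|\le1$. We use the following classical facts.

* **(B1)** If $z=z_1<z_2<\cdots$ are the positive zeros of $j$, then $j(t)=\prod_i(1-t^2/z_i^2)$ and $\sum_i z_i^{-2}=1/(2d)$ [Wa, Ch. XV].
* **(B2)** We have $j'(t)=-\Gamma(m)(2/t)^{m-1}J_m(t)$. The first positive zero $\zeta$ of $J_m$ satisfies $\zeta>z$ [Wa, §15.22] and $\zeta^2>(m+1)(m+5)$ [Lo].
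* **(B3)** If $t>\nu\ge\frac12$, then $J_\nu(t)^2\le\dfrac{2}{\pi\sqrt{t^2-\nu^2}}$ [Wa, §13.74].

Fix $0<q<d-1$, write $d\mu=t^{q-1}dt$, and define
$$
F(s)=\int_0^\infty|j(t/\sqrt s)|^s\,d\mu=s^{q/2}\int_0^\infty|j|^s\,d\mu,\qquad F_\infty=\int_0^\infty g\,d\mu.
$$
By (B3), $j(t)^2=O(t^{1-d})$, so $F$ is finite and continuous on $[2,\infty)$.

**Proposition 6.** *For all $d\ge3$ and $0<q<d-1$, the function $s\mapsto s^{3/2}\big(F(s)-F_\infty\big)$ is strictly decreasing on $[2,\infty)$.*

The idea of proving such integral inequalities through a quantity monotone in $s$ is due to Nazarov and Podkorytov [NP], who compare distribution functions. We use instead two pointwise inequalities, one on each side of the first zero of $j$.

Let $P_s(t)=j(t/\sqrt s)^s$ for $0\le t<z\sqrt s$, and $P_s(t)=0$ otherwise.

**Lemma 7.** *For $s\ge2$ and $0\le t<z\sqrt s$,*
$$
0\le s\,\partial_sP_s(t)\le\frac e2\big(g(t)-P_s(t)\big).
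$$

*Proof.* For $0\le v<1$ put $\psi(v)=-\log(1-v)-v\ge0$. We claim that
$$
0\le2\big(v\psi'(v)-\psi(v)\big)\le\frac e2\big(e^{2\psi(v)}-1\big).
$$
Both expressions vanish at $0$. Their derivatives are $2v/(1-v)^2$ and $v\,e^{1-2v}/(1-v)^3$. So the claim follows from $2(1-v)\le e^{1-2v}$, which is $1+x\le e^x$.

Since $s/2\ge1$, Bernoulli's inequality now gives
$$
0\le s\big(v\psi'(v)-\psi(v)\big)\le\frac e2\big(e^{s\psi(v)}-1\big).
$$
Let $v_i=t^2/(sz_i^2)\in[0,1)$. By (B1), $P_s(t)=g(t)\exp\big(-s\sum_i\psi(v_i)\big)$. We may differentiate termwise, because $\psi(v)$ and $v\psi'(v)$ are $O(v^2)$ near $0$. Therefore
$$
0\le\frac{s\,\partial_sP_s}{P_s}
=\sum_i s\big(v_i\psi'(v_i)-\psi(v_i)\big)
\le\frac e2\sum_i\big(e^{s\psi(v_i)}-1\big)
\le\frac e2\Big(e^{s\sum_i\psi(v_i)}-1\Big)
=\frac e2\Big(\frac g{P_s}-1\Big).
$$
Multiplying by $P_s$ completes the proof. ∎

**Lemma 8.** *For $s\ge2$ and $t\ge z$,*
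$$
|j(t)|^s\big(m+1+s\log|j(t)|\big)<\tfrac32\,g(t)^s,
$$
*where the left side is $0$ at the zeros of $j$.*

*Proof.* Put $L(t)=m+1+2\log|j(t)|$. We shall show that
$$
L(t)\le\tfrac45\big(m+1-t^2/d\big)_+\qquad(t\ge z). \tag{4}
$$
This implies the lemma. Indeed, $m+1+s\log|j|\le L$, so there is nothing to prove if $L\le0$. If $L>0$, then (4) gives
$$
j^2/g^2=\exp\big(L-(m+1-t^2/d)\big)\le e^{-L/4}<1.
$$
Hence
$$
(|j|/g)^s\big(m+1+s\log|j|\big)\le Le^{-L/4}\le 4/e<3/2.
$$

We turn to (4). By (B2), $|j|$ increases on $[z,\zeta]$, while the right side of (4) is nonincreasing. We may therefore assume $t\ge\zeta$. Set $y=t^2/d^2$, so that $t^2/d=2my$. By (B2),
$$
y>y_0:=\frac14+\frac3{2m},\qquad t^2-(m-1)^2>8m+4.
$$
Combining (B3) with Stirling's bound $\Gamma(m)^2\le2\pi m^{2m-1}e^{-2m+1/(6m)}$ gives
$$
j(t)^2\le\frac{2m\,e^{1/(6m)}}{\sqrt{2m+1}}\,e^{-2m}y^{1-m}\le\sqrt{2m}\,e^{-2m}y^{1-m}.
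$$
The last step uses $\log(1+\frac1{2m})\ge\frac1{2m+1}\ge\frac1{3m}$. Thus
$$
L(t)\le\ell(y):=\tfrac12\log(2m)-(m-1)(1+\log y).
$$
The function $\ell$ is decreasing and convex. It remains to prove that $\ell(y)\le\frac45(m+1-2my)_+$ for $y\ge y_0$.

If $m=\frac32$, then $\ell(y_0)=\frac12\log\frac{12}{5e}<0$, and we are done.

Let $m\ge2$. We use twice that $(m-1)\log(1+c/m)$ increases in $m$ for fixed $c>0$. This holds because it is the product of the positive increasing functions $1-1/m$ and $m\log(1+c/m)$.

The expression $m+1-2my$ vanishes at $y_1=\frac12+\frac1{2m}$, and
$$
\ell(y_1)=\tfrac12\log(2m)-(m-1)\log\tfrac e2-(m-1)\log\big(1+\tfrac1m\big).
$$
This decreases in $m\ge2$, since $\frac1{2m}\le\frac14<\log\frac e2$. At $m=2$ it equals $\log\frac8{3e}<0$. Hence $\ell(y)<0$ for all $y\ge y_1$.

The remaining interval $y_0\le y<y_1$ is nonempty only if $m>4$, that is, $m\ge\frac92$. By convexity it suffices to check the endpoint $y_0$, where
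$$
\ell(y_0)-\tfrac45(m+1-2my_0)
=\tfrac12\log(2m)-\big(\tfrac75-\log4\big)(m-1)+\tfrac65-(m-1)\log\big(1+\tfrac6m\big).
$$
We have $\frac75-\log4>\frac1{80}$ and the tangent bound $\frac12\log(2m)\le\frac12\log80+\frac m{80}-\frac12$. So the last display is at most
$$
\Big(\tfrac12\log80+\tfrac1{80}+\tfrac7{10}\Big)-\tfrac72\log\tfrac73<2.91-2.96<0.
$$
This proves (4). ∎

*Proof of Proposition 6.* Write $F=A+B$, where
$$
A(s)=\int_0^\infty P_s\,d\mu,\qquad B(s)=s^{q/2}\int_z^\infty|j|^s\,d\mu.
$$
Both can be differentiated under the integral sign for $s>2$. For $A$, the map $s\mapsto P_s(t)$ is continuous and piecewise $C^1$, with derivative in $[0,g(t)]$ by Lemma 7. For $B$, the function $|j|^s\,\big|\log|j|\big|$ is at most a constant times $j^2$, locally uniformly in $s>2$.

Lemma 7 and $e/2<3/2$ give
$$
sA'(s)+\tfrac32A(s)\le\tfrac32\int_0^{z\sqrt s}g\,d\mu.
$$
Since $\frac{q+3}2<m+1$, Lemma 8 gives
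$$
sB'(s)+\tfrac32B(s)=s^{q/2}\int_z^\infty|j|^s\Big(\frac{q+3}2+s\log|j|\Big)d\mu
<\tfrac32\,s^{q/2}\int_z^\infty g^s\,d\mu=\tfrac32\int_{z\sqrt s}^\infty g\,d\mu.
$$
Adding the two inequalities yields $sF'(s)+\frac32\big(F(s)-F_\infty\big)<0$. ∎

## 4. Proof of Theorem 1

**Small coefficients.** Suppose $a_1^2\le\frac12$, and discard zero coefficients. We use the Gorin–Favorov formula ([GF, Lemma 3]; see also [CST, §2.1]). For $0<q<d$ there is a constant $K=K_{d,q}>0$ such that
$$
\mathbb E|Y|^{-q}=K\int_0^\infty\varphi\,d\mu
$$
for every rotationally invariant random vector $Y$ in $\mathbb R^d$ whose characteristic function is $\varphi(|\cdot|)$ with $\varphi\in L_1(\mu)$. In particular, $KF(2)=C_2(q)$ and $KF_\infty=C_\infty(q)$.

As in [Ha], the weighted AM–GM inequality gives $\prod_i|j(a_it)|\le\sum_i a_i^2|j(a_it)|^{1/a_i^2}$. The right side is $\mu$-integrable, so the formula applies to $X$, and
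$$
\mathbb E|X|^{-q}\le K\sum_i a_i^2F(a_i^{-2}). \tag{5}
$$
By Proposition 6,
$$
F(a_i^{-2})\le F_\infty+(2a_i^2)^{3/2}\big(F(2)-F_\infty\big),
$$
with strict inequality if $a_i^2<\frac12$. This proves (3), with strict inequality unless $a=a^*$. Since $0\le2^{3/2}\sum_i a_i^5\le1$, the right side of (3) is a convex combination of $C_2(q)$ and $C_\infty(q)$. So (2) holds in this case.

**A large coefficient, $d-2\le q<d-1$.** Suppose $a_1^2>\frac12$, and let $W(x)=\mathbb E|x+\xi|^{-q}$. On the unit sphere, $W$ equals the finite constant $2^{-q/2}C_2(q)$. For a unit vector $\theta$ and $r\ge0$,
$$
|r\theta+\xi|^2=(1-r)^2+r|\theta+\xi|^2\ge r|\theta+\xi|^2.
$$
By dominated convergence, the radial function $W$ is continuous across the sphere. Off the sphere it is smooth, and
$$
\Delta W(x)=q(q+2-d)\,\mathbb E|x+\xi|^{-q-2}\ge0.
$$
It also tends to $0$ at infinity. The maximum principle, applied inside and outside the sphere, gives $W\le2^{-q/2}C_2(q)$ everywhere. Conditioning on $\xi_2,\dots,\xi_n$, we get
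$$
\mathbb E|X|^{-q}\le(2a_1^2)^{-q/2}C_2(q)<C_2(q).
$$
Together with the small-coefficient case, this proves (2) and its equality statement for $d-2\le q<d-1$.

**The range $0<q<d-2$.** For $d\ge4$, inequality (2) follows from Proposition 5. For $d=3$ and $0<q<1$, it is the theorem of [CKT].

**Optimality.** The value $C_2(q)$ is attained at $a^*$. For $a=(1,\dots,1)/\sqrt n$, the central limit theorem and Fatou's lemma give $\liminf_n\mathbb E|X|^{-q}\ge C_\infty(q)$. ∎

## 5. Proof of Theorem 3

In this section $d=3$ and $q=1$. We use three known facts.

* **(V1)** $V(a)=\mathbb E|X|^{-1}$, and $\mathbb E|r\xi+x|^{-1}=1/\max\{r,|x|\}$ for $r>0$ and $x\in\mathbb R^3$. See [TT, §§4.2, 5.3].
* **(V2)** $\mathbb E\big|\sum_i b_i\xi_i\big|\ge\sqrt{8/(3\pi)}\,\big(\sum_i b_i^2\big)^{1/2}$ for all real $b_i$ [LO, KKw].
* **(V3)** $\frac2\pi\sqrt s\int_0^\infty|\frac{\sin t}t|^s\,dt\le\sqrt{6/\pi}$ for all $s\ge\frac94$. This is due to König and Koldobsky [KKo, Proposition 7]. In our notation it says that $F(s)\le F_\infty$.

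Put
$$
b=\sqrt{1-a_1^2},\qquad u=b^2-a_1^2=1-2a_1^2,\qquad N=\sqrt{b^4-a_2^4}.
$$
The new ingredient is the following improvement of the projection bound $a_1V(a)\le1$.

**Lemma 9.** *If $a_1<1$, then*
$$
a_1V(a)\le1-\frac u3-\frac{8N}{27\pi}.
$$

*Proof.* Let $Y=\sum_{i\ge2}a_i\xi_i$ and $f(x)=(1-a_1/|x|)_+$. By (V1), $1-a_1V(a)=\mathbb Ef(Y)$. The function $f$ is subharmonic on $\mathbb R^3$ and $a_1^2+b^2=1$, so Lemma 4 gives
$$
\mathbb Ef(Y)\ge\mathbb E\big[a_1^2f(Y)+|Y|^2f(\rho Y)\big].
$$
For $|x|=r>a_1$, direct integration gives $r^2\,\mathbb Ef(\rho x)=r^2-\frac32a_1r+\frac{a_1^3}{2r}$. Hence
$$
a_1^2f(x)+r^2\,\mathbb Ef(\rho x)=\frac{r^2-a_1^2}2+\frac{(r-a_1)^3}{2r}\ge\frac{r^2-a_1^2}{2}.
$$
For $r\le a_1$ the left side vanishes. Therefore
$$
1-a_1V(a)\ge\tfrac12\,\mathbb E\big(|Y|^2-a_1^2\big)_+. \tag{6}
$$

Split the indices $2,\dots,n$ into two groups, adding each index in turn to a group whose current sum of $a_i^2$ is smallest. The final sums $\alpha,\beta$ satisfy $\alpha+\beta=b^2$ and $|\alpha-\beta|\le a_2^2$. Thus $4\alpha\beta\ge N^2$.

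Let $R_1,R_2$ be the norms of the two corresponding parts of $Y$. By rotational invariance and Archimedes' theorem, $|Y|^2$ has the law of $R_1^2+R_2^2+2R_1R_2U$. Here $U$ is uniform on $[-1,1]$, and $R_1,R_2,U$ are independent. Restrict the expectation to the event $\{U>-\frac13\}$. It has probability $\frac23$, and $\mathbb E[U;\,U>-\frac13]=\frac29$. Using (V2), we obtain
$$
\mathbb E\big(|Y|^2-a_1^2\big)_+\ge\frac23u+\frac49\,\mathbb ER_1\,\mathbb ER_2
\ge\frac23u+\frac49\cdot\frac8{3\pi}\sqrt{\alpha\beta}
\ge\frac23u+\frac{16N}{27\pi}.
$$
Substituting this into (6) proves the lemma. ∎

*Proof of Theorem 3.* Let $\kappa=1-\sqrt{3/\pi}<0.023$ and $\delta=|a-a^*|$. Then
$$
\delta^2=2-\sqrt2(a_1+a_2)\le2.
$$

*Case 1: $a_1\le\frac23$ or $a_1\ge\sqrt{\pi/6}$.* Here $V(a)\le\sqrt{6/\pi}$. For $a_1\le\frac23$ this follows from (5) and (V3), since $KF_\infty=C_\infty(1)=\sqrt{6/\pi}$. For $a_1\ge\sqrt{\pi/6}$ it follows from (V1), which gives $V(a)\le1/a_1$. Now
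$$
\sqrt{6/\pi}=\sqrt2-\kappa\sqrt2\le\sqrt2-\kappa\delta.
$$

In the other two cases put $w=\sqrt2a_1-1$, so that $u=-w(2+w)$. Since $\frac8{27\pi}>0.094$, Lemma 9 gives
$$
a_1\big(\sqrt2-V(a)\big)\ge w+\frac u3+0.094\,N. \tag{7}
$$
We show that the right side is at least $\kappa a_1\delta$.

*Case 2: $\frac23\le a_1\le\frac1{\sqrt2}$.* Here $0\le u\le\frac19$ and $N^2\ge b^4-a_1^4=u$, so $u\le N/3$. Also
$$
-w=\frac u{1+\sqrt2a_1}\le\frac{u}{1+2\sqrt2/3}\le0.515\,u.
$$
Thus $w+u/3\ge-0.182\,u\ge-0.061\,N$, and the right side of (7) is at least $0.033\,N$.

On the other hand, $\sqrt2a_1$ and $\sqrt2a_2$ lie in $[0,1]$, and $2b^2=1+u$. Therefore
$$
\delta^2=(1-\sqrt2a_1)+(1-\sqrt2a_2)\le u+1-4a_2^4\le(1+u)^2-4a_2^4=4N^2.
$$
Hence $\kappa a_1\delta\le0.023\sqrt2\,N\le0.033\,N$.

*Case 3: $\frac1{\sqrt2}\le a_1\le\sqrt{\pi/6}$.* Here $0\le w<0.03$, so $|u|\le2.03\,w$. The right side of (7) is then at least $0.32\,w+0.094\,N$.

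The triangle inequality through the point $(a_1,b,0,\dots,0)$ gives
$$
\delta\le(a_1-b)+\sqrt{2b(b-a_2)}.
$$
Since $a_1+b\ge1$, the first term is at most $a_1^2-b^2=|u|\le3w$. Since $N^2\ge b^3(b-a_2)$ and $b>\frac23$, the second is at most $\sqrt2N/b\le3N$. Hence $\kappa a_1\delta\le0.069\,(w+N)$, which suffices.

*Optimality.* For $a=(1,\dots,1)/\sqrt n$ and $n\to\infty$, we have $\delta\to\sqrt2$ and, as in Section 4, $\liminf V(a)\ge\sqrt{6/\pi}$. So any constant valid for all $n$ is at most $(\sqrt2-\sqrt{6/\pi})/\sqrt2=\kappa$. ∎

The optimal constant is thus determined by the Gaussian limit. For Szarek's inequality, by contrast, it is attained at four equal coefficients [Xi].
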